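\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\D}{\mathcal D}

\title{\bf Integral trees of odd diameters\\ with prescribed eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A tree is integral when its adjacency matrix has only integer eigenvalues. Csikv\'ari showed that every set $S\neq\{1\}$ of $k$ positive integers is the set of positive eigenvalues of a tree of diameter $2k$, which is the largest possible diameter. For odd diameters, only special families of integral trees were known. We prove that every such $S$ is the set of positive eigenvalues of a tree of diameter $d$, for each odd $d$ between $25$ and $2k-361$ and each even $d$ between $10$ and $2k$. We also show that the largest odd value, $2k-1$, is attained for almost all $S$ if $k\geqslant7$, for infinitely many $S$ if $k\geqslant2$, and for $S=\{1,\ldots,k\}$ if $k\neq4$.
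\end{abstract}

\section{Introduction}

For a graph $G$, let $A(G)$ be its adjacency matrix and $\varphi(G)=\det(xI-A(G))$. The zeros of $\varphi(G)$ are the {\sl eigenvalues} of $G$, and $G$ is {\sl integral} if they are all integers. The spectrum of a tree is symmetric about $0$, so we record only its positive eigenvalues, and we ignore multiplicities. Given a set $S$ of $k$ positive integers, we write $\D(S)$ for the set of diameters of the trees whose positive eigenvalues are exactly the elements of $S$. A connected graph of diameter $d$ has at least $d+1$ distinct eigenvalues \cite{bh}. Hence
\begin{equation}\label{bound}
\text{a tree of diameter $d$ has at least $d/2$ positive eigenvalues,}
\end{equation}
and $\D(S)\subseteq\{1,\ldots,2k\}$.

The study of integral graphs goes back to \cite{har}, and that of integral trees to \cite{ws}. Small integral trees are listed in \cite{bro,bh3}. Csikv\'ari \cite{csi} settled the existence problem for even diameters in a strong form: $2k\in\D(S)$ for every $S\neq\{1\}$. Ghorbani, Mohammadian and Tayfeh-Rezaie \cite{gmt} then found infinitely many integral trees of each odd diameter greater than $1$. In their families the extreme eigenvalues come from a polynomial parametrization or from a Pell-type equation, and there is one more positive eigenvalue than (\ref{bound}) requires. Odd diameters are indeed more restrictive. Coutinho, Juliano and Spier \cite{cjs} proved that no balanced integral tree has odd diameter greater than $3$. Also, $\D(\{1,3\})$ has no odd element, since a double star with $a$ and $b$ leaves at its two centers would need $a+b=9$ and $ab=9$. We are not aware of an earlier result that realizes arbitrary sets $S$ with odd diameter.

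In this paper, we determine $\D(S)$ for every $S$, apart from a bounded number of values. Theorem \ref{main} states that
$$\D(S)\supseteq\{d\text{ odd}: 25\leqslant d\leqslant 2k-361\}\cup\{d\text{ even}: 10\leqslant d\leqslant 2k\}.$$
Thus any set of at least $193$ positive integers is the set of positive eigenvalues of a tree of odd diameter. We then turn to the extremal value $2k-1$. It belongs to $\D(S)$ for almost all $S$ once $k\geqslant7$ (Theorem \ref{almost}). For every odd $d>1$, infinitely many integral trees of diameter $d$ attain the bound (\ref{bound}) (Theorem \ref{few}). For every odd $d\neq7$, the least spectral radius of an integral tree of diameter $d$ is $(d+1)/2$ (Corollary \ref{radius}). We do not know whether $2k-1\in\D(S)$ for every sufficiently large set $S$, and we have not optimized the constants.

\section{Csikv\'ari's trees}

In this section, we recall the trees of \cite{csi} and show how to alter their branches without losing control of the eigenvalues. We attach a rational function to each rooted tree and work with sums of these functions. This point of view is taken from Salez \cite{sal}, who used it to realize a single algebraic integer as a tree eigenvalue.

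Let $T$ be a rooted tree. The {\sl depth} of a vertex is its distance from the root, and the depth of $T$ is the largest depth of a vertex. A {\sl branch} at a vertex $v$ consists of a child of $v$ and all its descendants, and is rooted at that child. The branches of $T$ are those at the root, and $T'$ is their union. If the two deepest branches have depths $h$ and $h'$, where $h-1\leqslant h'\leqslant h$, then $T$ has diameter $h+h'+2$.

Let $\sigma(T)$ be the set of squares of the nonzero eigenvalues of $T$, and let $G_T(y)$ be the diagonal entry of $(yI-A(T)^2)^{-1}$ at the root. The poles of $G_T$ are simple and lie in $\sigma(T)\cup\{0\}$. Its residues are positive and sum to $1$. As $T$ is bipartite, $xG_T(x^2)=\varphi(T')/\varphi(T)$. The usual expansion of $\varphi(T)$ at the root \cite{bh} therefore reads
\begin{equation}\label{rec}
\frac1{yG_T}=1-\sum_BG_B,
\end{equation}
where $B$ runs over the branches of $T$. In particular, $G_T$ is unchanged if some branches are exchanged for other rooted trees whose functions have the same sum. We say that $T$ {\sl repeats} $s$ if some vertex has two branches $B_1,B_2$ with $s\in\sigma(B_1)\cap\sigma(B_2)$. If a branch of $T$ repeats $s$, then so does $T$.

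\begin{lem}\label{basic}
Let $T$ be a rooted tree.
\begin{itemize}
\item[\rm(i)] Each element of $\sigma(T)$ is a pole of $G_T$ or lies in $\sigma(B)$ for a branch $B$.
\item[\rm(ii)] If $T$ repeats $s$, then $s\in\sigma(T)$.
\item[\rm(iii)] Moving the root of $T$ to the root of a branch $B$ changes $G_T$ into $G_B+yG_TG_B^2$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from $xG_T(x^2)=\varphi(T')/\varphi(T)$, and (ii) from interlacing. For (iii), let $G$ be the new function and $T_0=T-B$. By (\ref{rec}), $G_{T_0}=G_T/(1+yG_TG_B)$ and $G=G_B/(1-yG_BG_{T_0})$. Now eliminate $G_{T_0}$.
\end{proof}

Let $0=r_0<r_1<r_2<\cdots$ be integers. Csikv\'ari's tree $C_n=C(r_1,\ldots,r_n)$ is defined as follows. The tree $C_0$ is a single vertex, and $C_1$ is a star with $r_1$ leaves rooted at its center. For $n\geqslant2$, the tree $C_n$ is obtained from $C_{n-2}$ by adding $r_n-r_{n-1}$ branches $C_{n-1}$. It has depth $n$. Write $G_n$ for its function. Induction with (\ref{rec}) gives $yG_nG_{n-1}=1/(y-r_n)$ for $n\geqslant1$, so that, as in \cite[Section 2]{gmt},
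\begin{equation}\label{Gn}
G_0=\frac1y,\qquad G_1=\frac1{y-r_1},\qquad G_n=\frac{y-r_{n-1}}{y-r_n}\,G_{n-2}\quad(n\geqslant2).
\end{equation}
Hence $r_n\in\sigma(C_n)\subseteq\{r_1,\ldots,r_n\}$ for $n\geqslant1$. If the $r_i$ are perfect squares, then $C_n$ repeats $r_1,\ldots,r_{n-1}$.

\begin{lem}\label{exch}
Let $l\geqslant2$, $a=r_{l-1}-r_{l-2}$, $b=r_l-r_{l-1}$ and $m=r_{l+1}-r_l$. Suppose that an integer $\gamma$ satisfies one of the following:
\begin{itemize}
\item[\rm(i)] $r_{l-1}<\gamma<r_l$ and $\gamma-r_{l-1}\leqslant am$;
\item[\rm(ii)] $r_{l-2}<\gamma<r_{l-1}$, $b\leqslant a$ and $r_l-\gamma\leqslant bm$.
\end{itemize}
Then there is a rooted tree $X$ of depth $l+1$ which has $C(r_1,\ldots,r_{l-2},\gamma,r_l)$ as a branch and satisfies $G_X=G_{l+1}$ and $\sigma(X)\subseteq\{r_1,\ldots,r_{l+1},\gamma\}$. If $\gamma=r_l-1$ in {\rm(i)}, then $\gamma\notin\sigma(X)$.
\end{lem}

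\begin{proof}
For $0<u<a+b$, let $B_u=C(r_1,\ldots,r_{l-2},r_l-u,r_l)$. Let $B_0=C_{l-2}$ and $B_{a+b}=C(r_1,\ldots,r_{l-3},r_l)$, the latter being $C(r_2)$ if $l=2$. By (\ref{Gn}), in all cases
$$G_{B_u}=\Big(1+\frac u{y-r_l}\Big)G_{l-2}.$$
So the sum of the functions of a collection of these trees depends only on their number and on the sum of their indices. As an unrooted tree, $B_1$ is $C(r_1,\ldots,r_{l-2},r_l)$, and so $\sigma(B_1)\subseteq\{r_1,\ldots,r_{l-2},r_l\}$.

Among the branches of $C_{l+1}$ there are $m$ copies of $B_b$ and $a$ copies of $B_0$. Put $u=r_l-\gamma$. We remove $j$ copies of $B_b$ and $e$ copies of $B_0$, and insert one copy of $B_u$, $e$ copies of $B_1$, and $j-1$ further trees. In case (i), write $\gamma-r_{l-1}=(j-1)a+e$ with $1\leqslant e\leqslant a$, and let the further trees be $B_{a+b}$. In case (ii), take $j=\lceil u/b\rceil$ and $e=jb-u$, and let them be $B_0$. In both cases $j\leqslant m$ and $e\leqslant a$, and the inserted indices sum to $jb$. The assertions now follow from (\ref{rec}) and Lemma \ref{basic}(i).
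\end{proof}

From now on, $S=\{\lambda_1<\cdots<\lambda_k\}$ is a set of positive integers, $s_i=\lambda_i^2$ and $\Omega=\{s_1,\ldots,s_k\}$. We will use the fact that positive perfect squares $z<p<z'$ satisfy
\begin{equation}\label{sq}
(p-z)(z'-p)\geqslant(2\sqrt p-1)(2\sqrt p+1)=4p-1.
\end{equation}
Let $v_1<\cdots<v_n$ be elements of $\Omega$, and put $v_0=0$. A {\sl model} of $(v_1,\ldots,v_n)$ is a rooted tree $Y$ of depth at most $n$ with $G_Y=G_{C(v_1,\ldots,v_n)}$ and $\sigma(Y)\subseteq\Omega$. It is {\sl short} if its depth is exactly $n-1$. Replacing any number of the deepest branches of $C(v_1,\ldots,v_n)$ by models of $(v_1,\ldots,v_{n-1})$ yields a model of $(v_1,\ldots,v_n)$.

The next lemma adds an eigenvalue without increasing the depth.

\begin{lem}\label{hide}
Let $\gamma\in\Omega$ and $v_j<\gamma<v_{j+1}$, where $0\leqslant j\leqslant n-3$. If $j=0$, assume also that $v_2\leqslant2v_1$. Then some model of $(v_1,\ldots,v_n)$ repeats $\gamma$.
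\end{lem}

\begin{proof}
We use Lemma \ref{exch} with $r_i=v_i$. If $j\geqslant1$ and $v_{j+2}-v_{j+1}\geqslant v_{j+1}-v_j$, then condition (i) holds with $l=j+1$. Otherwise, condition (ii) holds with $l=j+2$, because $b\leqslant a$, and $bm\geqslant4v_l-1$ by (\ref{sq}). We obtain a model of $(v_1,\ldots,v_{l+1})$. It repeats $\gamma$, since its branch $C(v_1,\ldots,v_{l-2},\gamma,v_l)$ does. Now pass from length $l+1$ to length $n$ by replacing one deepest branch at each step.
\end{proof}

Short models are the source of odd diameters.

\begin{lem}\label{odd}
Suppose that $(v_1,\ldots,v_h)$ has a short model and $h<n$. Then $(v_1,\ldots,v_n)$ has a short model, and also a model of diameter $2n-1$. In particular, if $(s_1,\ldots,s_h)$ has a short model for some $h<k$, then $2k-1\in\D(S)$.
\end{lem}

\begin{proof}
By induction, $(v_1,\ldots,v_{n-1})$ has a short model $Y$. The tree $C(v_1,\ldots,v_n)$ has at least three branches of depth $n-1$, and its other branches have depth at most $n-3$. Replacing all the deepest branches by $Y$ gives a short model. Replacing all but one of them gives diameter $(n-1)+(n-2)+2=2n-1$. For the last statement, a tree $T$ of diameter $2k-1$ with $\sigma(T)\subseteq\Omega$ has $\sigma(T)=\Omega$ by (\ref{bound}).
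\end{proof}

\section{A class of trees}

In this section, we construct the trees that will serve as branches of short models. For an integer $a\geqslant0$, let $E_aT$ and $O_aT$ be obtained from the rooted tree $T$ by attaching $a$ leaves to every vertex of even depth and of odd depth, respectively. These operations are due to Csikv\'ari \cite{csi}. Each raises the depth by at most $1$. The matrix $A(T)^2$ has one diagonal block for each parity of the depth, and the two blocks have the same nonzero eigenvalues. Each operation adds $aI$ to one block. Hence $\sigma(E_aT)$ and $\sigma(O_aT)$ are contained in $\{a\}\cup(\sigma(T)+a)$, and
\begin{equation}\label{shift}
G_{E_aT}(y)=G_T(y-a),\qquad G_{O_aT}(y)=\frac{y-a}{y}\,G_T(y-a).
\end{equation}
The second formula follows from the first and (\ref{rec}), since $O_a$ acts as $E_a$ on each branch.

Let $I=\{i_1<\cdots<i_h\}$ be a set of nonnegative integers, $J=I\setminus\{i_1\}$, and $K_I=\prod_{i\in I}(y-i)^{-1}$. We define three kinds of rooted trees.

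For $h=1$, let $U_I$ be the star with $i_1$ leaves, which is a single vertex if $i_1=0$. For $h\geqslant2$, take $U_{J-i_1}$, move its root to a leaf adjacent to the root, and apply $E_{i_1}$. Call the result $U_I$. The required leaf exists because the elements of $J-i_1$ are positive. For $h\geqslant2$ and an integer $z$ with $i_1<z<i_2$, let $W_{I,z}=E_{i_1}O_{z-i_1}U_{J-z}$. By Lemma \ref{basic}(iii), (\ref{shift}) and induction,
\begin{equation}\label{UW}
G_{U_I}=\sum_{j=1}^hK_{\{i_1,\ldots,i_j\}},\qquad G_{W_{I,z}}=\frac{y-z}{y-i_1}\,G_{U_J}.
\end{equation}
Both trees have depth at most $2h-1$. Moreover, $\sigma(U_I)\subseteq I$ and $\sigma(W_{I,z})\subseteq I\cup\{z\}$.

The third tree is the essential one, as it has small depth for its number of poles. Call $I$ {\sl admissible} if $h=4$ and
$$2\leqslant i_3-i_2\leqslant(i_2-i_1)(i_4-i_3).$$
In this case put $(p,q,r)=(i_2-i_1,i_3-i_1,i_4-i_1)$. Lemma \ref{exch}(i), with $l=2$ and $\gamma=q-1$, gives a tree $X$ of depth $3$ with a branch $B=C(q-1,q)$ such that
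$$\sigma(X)\subseteq\{p,q,r\},\qquad G_X=\frac{y-q}{(y-p)(y-r)},\qquad G_B=\frac{y-q+1}{y(y-q)}.$$
Move the root of $X$ to the root of $B$, apply $E_{i_1}$, and call the result $R_I$. It has depth at most $5$, $\sigma(R_I)\subseteq I$, and
\begin{equation}\label{R}
G_{R_I}=\frac{y-i_3+1}{(y-i_1)(y-i_3)}+(y-i_3+1)^2K_I.
\end{equation}

Now let $0=p_0<z_0<p_1<z_1<\cdots<p_t<z_t$ be integers and $P=\{p_0,\ldots,p_t\}$. Let $\Lambda_h$ be the additive group generated by the $K_I$ with $I\subseteq P$ and $1\leqslant|I|\leqslant h$. If $f\in\mathbb Z[y]$ has degree less than $|I|$, then division by $y-p$ shows inductively that $fK_I\in\Lambda_{|I|}$ and
\begin{equation}\label{cong}
fK_I\equiv f(p)K_I\pmod{\Lambda_{|I|-1}}\qquad\text{for every }p\in I.
\end{equation}
In particular, $(p'-p)K_I\in\Lambda_{|I|-1}$ for $p,p'\in I$. If $p_i<p_l$ are the two smallest elements of $I\subseteq P$, we write
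$$a_I=z_i-p_i,\qquad L_I=p_l-p_i,\qquad W_I=W_{I,z_i}.$$

\begin{lem}\label{reduce}
For each $I\subseteq P$ with $2\leqslant|I|\leqslant t$, let $N_I$ be a set of pairs $(\mu,\nu)$ of nonnegative integers such that the numbers $\nu-\mu a_I$ represent all classes modulo $L_I$. Then for every $\Phi\in\Lambda_t$ there are $(\mu_I,\nu_I)\in N_I$ such that
$$\Phi-\sum_I\big(\nu_IG_{U_I}+\mu_IG_{W_I}\big)\in\Lambda_1.$$
\end{lem}

\begin{proof}
The group $\Lambda_h/\Lambda_{h-1}$ is generated by the $K_I$ with $|I|=h$, and $L_IK_I$ vanishes in it. By (\ref{UW}) and (\ref{cong}), $G_{U_I}\equiv K_I$ and $G_{W_I}\equiv-a_IK_I$ in this group. So we can pass from $\Lambda_h$ to $\Lambda_{h-1}$ for $h=t,\ldots,2$ in turn.
\end{proof}

Note that an element of $\Lambda_1$ with nonnegative residues is a sum of functions of the stars $U_{\{p_j\}}$.

\section{Short models}\label{short}

In this section, we find short models for sequences whose terms are either close together or far apart. Let $v_1<\cdots<v_{2t+1}$ be elements of $\Omega$, and put $p_i=v_{2i}$ and $z_i=v_{2i+1}$ for $0\leqslant i\leqslant t$. By (\ref{rec}) and (\ref{Gn}), it suffices to write
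$$F=1-\prod_{i=0}^t\frac{y-z_i}{y-p_i}=\sum_{j=0}^t\frac{w_j}{y-p_j}$$
as a sum of functions $G_B$, where each $B$ satisfies $\sigma(B)\subseteq\Omega$ and the largest depth is $2t-1$. We always include one copy of $H=C(p_1,z_1,\ldots,z_{t-1},p_t)$. This tree has depth exactly $2t-1$, and $G_H\in\Lambda_t$ has poles $p_1,\ldots,p_t$. The residues of $F$ are given by
\begin{equation}\label{w}
w_0=z_0\prod_{i=1}^t\frac{z_i}{p_i},\qquad
p_jw_j=(p_j-z_{j-1})(z_j-p_j)\prod_{i=1}^{j-1}\frac{p_j-z_{i-1}}{p_j-p_i}\prod_{i=j+1}^t\frac{z_i-p_j}{p_i-p_j}
\end{equation}
for $j\geqslant1$. Every fraction under these product signs exceeds $1$.

\begin{lem}\label{close}
If $v_6\leqslant\frac54v_1$, then $(v_1,\ldots,v_7)$ has a short model.
\end{lem}

\begin{proof}
Here $t=3$ and $4(p_3-z_0)\leqslant z_0$. Write $yF=c+\Xi$, where $c$ is an integer and $\Xi=\sum_{j=1}^3p_jw_j/(y-p_j)$. For a tree $B$ whose function has its poles in $P$, put $\Xi_B=yG_B-1$. The residues of $\Xi_B$ are nonnegative, and the one at $p_j$ is at most $p_j$. A single vertex has $\Xi_B=0$. It is therefore enough to write $\Xi$ as a sum of at most $c$ functions $\Xi_B$, with $H$ among the trees and no tree of depth more than $5$.

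The set $P$ is admissible, since $p_2<2p_1$. By (\ref{UW}) and (\ref{R}),
$$\Xi_{R_P}=\frac1{y-p_2}+\frac{(y-p_2+1)^2}{(y-p_1)(y-p_2)(y-p_3)},\qquad
\Xi_{U_{\{0,p_1,p_j\}}}=\frac1{y-p_1}+\frac1{(y-p_1)(y-p_j)}$$
for $j=2,3$. These functions, like $\Xi-\Xi_H$, are integer polynomials divided by $(y-p_1)(y-p_2)(y-p_3)$. Starting with $\Xi-\Xi_H$, we make three subtractions.
\begin{itemize}
\item Since $(p_3-p_2+1)^2\equiv1\pmod{p_3-p_2}$, subtracting $\Xi_{R_P}$ a suitable number $m_1<p_3-p_2$ of times puts the residue at $p_3$ in $(p_3-p_1)^{-1}\mathbb Z$.
\item Subtracting $\Xi_{U_{\{0,p_1,p_3\}}}$ a suitable number $m_2<p_3-p_1$ of times makes that residue an integer. Deleting the term with pole $p_3$ would now leave an integer polynomial divided by $(y-p_1)(y-p_2)$, so the residue at $p_2$ is in $(p_2-p_1)^{-1}\mathbb Z$.
\item Subtracting $\Xi_{U_{\{0,p_1,p_2\}}}$ a suitable number $m_3<p_2-p_1$ of times makes the residue at $p_2$ an integer. The residue at $p_1$ is then an integer too, because the sum of the three residues is.
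\end{itemize}
We are left with $\sum_j\xi_j/(y-p_j)$, where the $\xi_j\leqslant p_jw_j$ are integers. The residues of the three subtracted functions sum to $2$, $1$ and $1$, respectively. So (\ref{sq}) and (\ref{w}) give
$$\xi_j\geqslant(4p_j-1)-p_j-(2m_1+m_2+m_3)\geqslant3p_j-1-3(p_3-p_1)>0.$$

Write $\xi_j=\alpha_j(p_j-z_0)+\beta_j$ with $0\leqslant\beta_j<p_j-z_0$. As
$$\Xi_{C(z_0,p_j)}=\frac{p_j-z_0}{y-p_j}\qquad\text{and}\qquad\Xi_{U_{\{0,p_j\}}}=\frac1{y-p_j},$$
we finish with $\alpha_j$ copies of $C(z_0,p_j)$ and $\beta_j$ copies of $U_{\{0,p_j\}}$.

It remains to count the trees. Since $F(z_0)=1$, we have $\sum_j\alpha_j\leqslant-\Xi(z_0)=c-z_0$. The number of the other trees is
$$1+m_1+m_2+m_3+\sum_j\beta_j\leqslant2(p_3-p_1)+\sum_j(p_j-z_0)<4(p_3-z_0)\leqslant z_0.$$
The total is at most $c$, as required.
\end{proof}

\begin{lem}\label{far}
If $v_{i+1}\geqslant\frac54v_i$ for $1\leqslant i\leqslant7$ and $v_9\geqslant800v_8$, then $(v_1,\ldots,v_9)$ has a short model.
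\end{lem}

\begin{proof}
Here $t=4$. Put $M_j=\min\{z_j,p_4\}$. By (\ref{w}), we have $w_0\geqslant800z_0$, $w_4\geqslant799p_4/5$, and $w_j\geqslant800z_j/25$ for $j=1,2,3$. Thus $w_j\geqslant30M_j$ for every $j$.

The set $P^*=\{p_1,p_2,p_3,p_4\}$ is admissible, because $p_2-p_1\geqslant2$ and $p_4-p_3>p_3/2$. The same holds for its translate $P^*-z_0$. Let $R^*=O_{z_0}R_{P^*-z_0}$. This tree has depth at most $6$ and $\sigma(R^*)\subseteq\Omega$. Since $p_jK_P\in\Lambda_4$ for all $j$, it follows from (\ref{shift}), (\ref{R}) and (\ref{cong}) that
$$G_{R^*}=\frac{y-z_0}y\,G_{R_{P^*}}\equiv-z_0K_P,\qquad F\equiv z_0z_1z_2z_3z_4K_P\pmod{\Lambda_4}.$$
Hence $\Phi=F-G_H-\kappa G_{R^*}\in\Lambda_4$ for some $\kappa$ with $0\leqslant\kappa<p_1$. Apply Lemma \ref{reduce} to $\Phi$, letting $N_I$ consist of the pairs with $\mu\leqslant L_I$ and $\nu<a_I$. The trees $U_I$ and $W_I$ that occur have depth at most $7$. We need only check that the remainder in $\Lambda_1$ has nonnegative residues.

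Fix $j$. There are $14$ sets $I$ with $p_j\in I$ and $2\leqslant|I|\leqslant4$. So at most $30$ of the subtracted terms have a pole at $p_j$. We claim that each has residue at most $M_j$ there. The function of a tree has residues at most $1$, which settles $G_H$ and $\nu_IG_{U_I}$. It also settles $\mu_IG_{W_I}$ if $p_j\neq\min I$, and $\kappa G_{R^*}$ if $j\geqslant1$.

For the two remaining cases, observe that $|G_B(p)|\leqslant1/(p'-p)$ whenever $p<p'$ and all poles of $G_B$ are at least $p'$. If $p_j=\min I$, then (\ref{UW}) shows that the residue of $\mu_IG_{W_I}$ at $p_j$ is at most $\mu_Ia_I/L_I\leqslant a_I\leqslant M_j$. Likewise, the residue of $\kappa G_{R^*}$ at $0$ is at most $\kappa z_0/p_1\leqslant M_0$. This proves the claim and the lemma.
\end{proof}

\section{Integral trees with prescribed eigenvalues}

Every large set $\Omega$ contains a sequence to which Lemma \ref{close} or Lemma \ref{far} applies, and Lemma \ref{hide} restores the elements that the sequence omits. This gives our main result.

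\begin{thm}\label{main}
Let $S$ be a set of $k$ positive integers. Suppose that $d$ is odd and $25\leqslant d\leqslant2k-361$, or that $d$ is even and $10\leqslant d\leqslant2k$. Then there is a tree of diameter $d$ whose positive eigenvalues are exactly the elements of $S$.
\end{thm}

\begin{proof}
First let $d=2n$, where $5\leqslant n\leqslant k$. Choose $v_1<\cdots<v_n$ in $\Omega$ so as to include $s_1$ and the four largest elements. By Lemma \ref{hide}, each of the $k-n$ omitted elements is repeated by some model of $(v_1,\ldots,v_{n-1})$. The tree $C(v_1,\ldots,v_n)$ has $s_k-s_{k-1}\geqslant2k-1$ deepest branches. Replace $k-n$ of them by these models, so that at least two are left unchanged. The resulting model $T$ has diameter $2n$. It repeats every element of $\Omega$ other than $v_n$, and $v_n$ is a pole of $G_T$. Thus $\sigma(T)=\Omega$.

Now let $d=2n-1$, where $13\leqslant n\leqslant k-180$. If $s_{i+5}\leqslant\frac54s_i$ for some $i\leqslant181$, let $h=6$ and $(v_1,\ldots,v_6)=(s_i,\ldots,s_{i+5})$. Otherwise, let $h=8$ and $v_j=s_{5j-4}$ for $1\leqslant j\leqslant8$. In this second case $v_1=s_1$, $v_{j+1}>\frac54v_j$ for $j\leqslant7$, and
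$$s_{186}>(5/4)^{30}s_{36}>800v_8.$$
In both cases $5\leqslant n-h\leqslant k-186$. So we can choose $v_{h+1}<\cdots<v_n$ from $s_{187},\ldots,s_k$ so as to include the five largest elements of $\Omega$. By Lemma \ref{close} or Lemma \ref{far}, $(v_1,\ldots,v_{h+1})$ has a short model. By Lemma \ref{odd}, $(v_1,\ldots,v_{n-1})$ has a short model $Y$.

Each omitted element of $\Omega$ is smaller than $v_{n-4}$. It can be smaller than $v_1$ only in the first case, where $v_2\leqslant2v_1$. By Lemma \ref{hide}, it is repeated by some model of $(v_1,\ldots,v_{n-2})$. The tree $C(v_1,\ldots,v_{n-1})$ has at least $2k-3$ deepest branches. Replacing $k-n$ of them by these models, we get a model $Y_1$ of $(v_1,\ldots,v_{n-1})$ of depth $n-1$. It repeats every element of $\Omega$ other than $v_{n-1}$ and $v_n$.

Finally, in $C(v_1,\ldots,v_n)$ replace one deepest branch by $Y_1$ and the other deepest branches by $Y$. The resulting model $T$ has diameter $2n-1$. It repeats $v_{n-1}$, which is a pole of both $G_Y$ and $G_{Y_1}$, and $v_n$ is a pole of $G_T$. Hence $\sigma(T)=\Omega$.
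\end{proof}

\section{Integral trees of diameter $2k-1$}

By (\ref{bound}), the largest odd number that can belong to $\D(S)$ is $2k-1$. We first show that it almost always does.

\begin{thm}\label{almost}
Fix $k\geqslant7$. The proportion of $k$-subsets $S$ of $\{1,\ldots,M\}$ with $2k-1\in\D(S)$ tends to $1$ as $M\to\infty$.
\end{thm}

\begin{proof}
Use the notation of Section \ref{short} with $t=3$ and $v_i=s_i$. Fix $0<\varepsilon<1$ and an integer $Q>40\varepsilon^{-4}$, and let $M$ be large. Consider the following conditions:
\begin{itemize}
\item[(a)] $\lambda_1\geqslant\varepsilon M$, and $\lambda_{i+1}-\lambda_i\geqslant\varepsilon M$ for $i\leqslant6$;
\item[(b)] $\gcd(\lambda_2,\lambda_4)\leqslant\sqrt M$;
\item[(c)] $|ea_I-e'L_I|\geqslant Q^2$ for all $I\subseteq P$ with $|I|\geqslant2$ and all integers $1\leqslant e\leqslant Q$, $0\leqslant e'\leqslant Q$.
\end{itemize}
Condition (a) fails for $O(\varepsilon M^k)$ sets, and (b) for $O(M^{k-1/2})$ sets. Condition (c) fails for $O_Q(M^{k-1})$ sets, since each of the finitely many excluded equations determines some $z_i$ from the other elements. As $\varepsilon$ is arbitrary, it suffices to treat the sets satisfying all three conditions. For these, (a) and (\ref{w}) show that $P$ is admissible and that $w_j\geqslant\varepsilon^4M^2$ for all $j$.

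By Dirichlet's approximation theorem and (c), for each $I$ there are $e,e'$ as above such that $\delta=|ea_I-e'L_I|$ satisfies $Q^2\leqslant\delta\leqslant L_I/Q$. The numbers $-jea_I$ with $0\leqslant j\leqslant L_I/\delta$ go round $\mathbb Z/L_I\mathbb Z$ in steps of length $\delta$, and leave no gap longer than $\delta$. So in Lemma \ref{reduce} we may let $N_I$ consist of the pairs with $\mu,\nu\leqslant M^2/Q$.

Let $\Phi_0=F-G_H$ if $k\geqslant8$, and $\Phi_0=F-G_H-G_{C(s_1,\ldots,s_6)}$ if $k=7$. The group $\Lambda_4/\Lambda_3$ is generated by $K_P\equiv G_{R_P}$, and its order divides $\gcd(p_1,p_2)$, which is at most $M$ by (b). Hence $\Phi_0-\kappa G_{R_P}\in\Lambda_3$ for some $0\leqslant\kappa<M$, and we apply Lemma \ref{reduce} to this function. There are ten sets $I$. So in all we subtract from $F$ the functions of at most $2+M+20M^2/Q<\varepsilon^4M^2$ trees. The remainder therefore has nonnegative residues, and it is supplied by stars.

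If $k\geqslant8$, we have found a short model of $(s_1,\ldots,s_7)$, and Lemma \ref{odd} applies. If $k=7$, we have found a model of $(s_1,\ldots,s_7)$ whose two deepest branches have depths $6$ and $5$. It has diameter $13$, and by (\ref{bound}) its set of positive eigenvalues is all of $S$.
\end{proof}

Explicit families are available for every $k\geqslant2$. Together they recover the theorem of \cite{gmt} with the least possible number of distinct eigenvalues.

\begin{thm}\label{few}
We have $2k-1\in\D(S)$ in each of the following cases:
\begin{itemize}
\item[\rm(i)] $S=\{\lambda,\lambda+1\}$;
\item[\rm(ii)] $S=\{1,2,\lambda\}$, where $\lambda\geqslant3$ is odd;
\item[\rm(iii)] $k\geqslant4$ and $\lambda_2$ divides $\lambda_1\lambda_3$.
\end{itemize}
Consequently, for every odd $d>1$ there are infinitely many integral trees of diameter $d$ with exactly $(d+1)/2$ positive eigenvalues.
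\end{thm}

\begin{proof}
Case (i) is the classical double star with $\lambda(\lambda+1)$ leaves at each center \cite{ws}. For (ii), note that $4G_{C(1,4)}=1/y+3/(y-4)$ and that $4$ divides $\lambda^2-5$. So all but one of the $\lambda^2-4$ branches $C(1,4)$ of $C(1,4,\lambda^2)$ can be exchanged for leaves and stars $C(4)$. This gives diameter $5$. For (iii), the tree whose branches are $s_1s_3/s_2$ leaves and $(s_2-s_1)(s_3-s_2)/s_2$ stars $C(s_2)$ is a short model of $(s_1,s_2,s_3)$, by (\ref{w}) with $t=1$. Now use Lemma \ref{odd}.
\end{proof}

We end with the set of the $k$ smallest positive integers.

\begin{thm}\label{first}
If $k\neq4$, then $2k-1\in\D(\{1,\ldots,k\})$.
\end{thm}

\begin{proof}
For $k=1$ take a single edge, and for $k=2,3$ use Theorem \ref{few}. These three trees are known; see \cite{bro,bh3}.

For the other cases we need one more tree. In $C(1,9,25)$, exchange nine of the sixteen branches $C(1,9)$ for one leaf and eight stars $C(9)$, and move the root to the center of one of these stars. The resulting tree $Z$ has depth $4$, $\sigma(Z)\subseteq\{1,9,25\}$, and
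$$G_Z=\frac1{y-9}+\frac{y}{(y-1)(y-9)(y-25)}.$$
Let $F_n=1-1/(yG_n)$, where $G_n$ is the function of $C(1,4,\ldots,n^2)$. The first table lists $192$ times the residues at $0,4,16$, and the second lists $384$ times the residues at $1,9,25$. Each of the columns A, B, C gives the multiplicities of a collection of branches.
\begin{center}\small
\begin{tabular}[t]{l|rrr|c}
 &$0$&$4$&$16$&A\\ \hline
$C(1,4,9,16)$&27&60&105&1\\
$C(4,9,16)$&0&80&112&3\\
$C(9,16)$&108&0&84&2\\
$C(4,16)$&48&0&144&1\\
$C(\,)$&192&0&0&2\\
$C(4)$&0&192&0&5\\
$C(16)$&0&0&192&1\\ \hline
$F_5$&675&1260&945&
\end{tabular}\qquad
\begin{tabular}[t]{l|rrr|cc}
 &$1$&$9$&$25$&B&C\\ \hline
$C(1,4,9,16,25)$&90&105&189&1&0\\
$Z$&2&357&25&2&7\\
$C(1,4,9)$&144&240&0&2&0\\
$C(9,16,25)$&0&168&216&0&2\\
$C(1,4,25)$&48&0&336&0&2\\
$C(1,16,25)$&240&0&144&2&0\\
$U_{\{1,25\}}$&368&0&16&1&2\\
$C(1)$&384&0&0&5&6\\
$C(9)$&0&384&0&4&0\\
$C(25)$&0&0&384&4&2\\ \hline
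$F_6$&3150&2835&2079&&
\end{tabular}
\end{center}
In each collection the functions sum to the one in the last row. So A is a model of $(1,4,\ldots,25)$ of diameter $9$, and B is a model of $(1,4,\ldots,36)$ of diameter $11$. In view of (\ref{bound}), this settles $k=5,6$. Collection C is a short model of $(1,4,\ldots,36)$, and Lemma \ref{odd} settles all $k\geqslant7$.
\end{proof}

By (\ref{bound}), an integral tree of diameter $2k-1$ has spectral radius at least $k$. Thus we obtain the following.

\begin{cor}\label{radius}
For every odd $d\neq7$, the least spectral radius of an integral tree of diameter $d$ is $(d+1)/2$.
\end{cor}

For $d=7$, Theorem \ref{few} with $S=\{1,2,4,5\}$ shows that the least spectral radius is $4$ or $5$. We leave this case open.

\end{document}
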